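\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amscd}

\def \Q{\mathbb{Q}}
\def \C{\mathbb{C}}
\def \PP{\mathbb{P}}
\def \M{\mathcal{M}}
\def \Mb{\overline{\mathcal{M}}}
\def \Mv{\vec{\mathcal{M}}}
\def \Cu{\mathcal{C}}
\def \N{\mathcal{N}}
\def \T{\mathcal{T}}
\def \U{\mathcal{U}}
\def \V{\mathcal{V}}
\def \BDiff{\mathop{\mathrm{BDiff}}}
\def \MTSO{\mathrm{MTSO}}
\def \co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Nodal plane curves: the Mumford conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H10; Secondary: 55R40, 14H50}

\begin{document}

\begin{abstract}
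We give a short proof of the Mumford conjecture, the rational Madsen--Weiss theorem. A nodal plane model of a curve of genus $g$ is a stable curve of much higher genus, and it is also a point of an affine space of polynomials. By Harer stability and purity, this forces every stable class of positive degree to vanish on the space of such models. The degenerate models contribute only polynomials in the classes $\kappa_i$.

The argument follows the inductive scheme of Aumonier's recent proof, but it needs no Hurwitz spaces, no group completion and no Grothendieck--Riemann--Roch formula.
\end{abstract}
\maketitle

\section{Introduction}

A plane curve is called \emph{nodal} if its only singularities are ordinary double points. It is classical that every smooth projective curve is the normalization of a nodal plane curve. Such a plane model has two genera: the genus $g$ of its normalization, and the arithmetic genus $G=(d-1)(d-2)/2$, where $d$ is its degree. The nodal curves with given $d$ and $g$ form a complicated space, a Severi variety. If we prescribe only $d$, we get an open subset of a projective space. The Harer stability theorem says, roughly, that a cohomology class of low degree cannot tell $g$ from $G$. We will see that this leads quickly to the Mumford conjecture.

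Let $F_g$ be a closed oriented surface of genus $g\ge 2$, and let $\BDiff F_g$ be the classifying space of its group of orientation preserving diffeomorphisms. This space has the homotopy type of the moduli stack $\M_g$ of smooth complex curves \cite{EE}. If $\pi$ is the projection of the universal curve and $\psi$ is the first Chern class of its relative cotangent bundle, then $\kappa_i=\pi_*(\psi^{i+1})$ is the Miller--Morita--Mumford class of degree $2i$. The following statement was conjectured in \cite{Mu} and first proved in \cite{MW}.

\begin{theorem}[Madsen--Weiss]\label{th:main}
The homomorphism
\[
\Q[\kappa_1,\kappa_2,\dots]\longrightarrow H^*(\BDiff F_g;\Q)
\]
is an isomorphism in all degrees $k$ with $3k\le 2g-2$. Equivalently, the Madsen--Tillmann map $\alpha$ from $\BDiff F_g$ to the corresponding component of $\Omega^\infty\MTSO(2)$ is a rational homology isomorphism in these degrees.
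\end{theorem}

\begin{remark}
Injectivity for large $g$ is the earlier theorem of Miller and Morita \cite{Mi, Mo}. We quote it, as does \cite{Sa}, and prove surjectivity. The integral refinement of Theorem~\ref{th:main} in \cite{MW} is not considered here.
\end{remark}

We work with the vector bundle $\V\to\M_g$ of curves $C$ equipped with three quadratic differentials. A general triple maps $C$ onto a nodal plane curve, and the suitably general triples form an open subset $\U\subset\V$. It has the following properties.
\begin{itemize}
\item Over a finite covering of $\U$, the plane model is obtained from $C$ by gluing pairs of points that carry preferred tangent vectors. So the stable classes of $C$ are pulled back from the space $\Mb_G$ of stable curves of genus $G$.
\item The map to $\Mb_G$ factors through an open subset of an affine space.
\item The complement of $\U$ is described by linear conditions at no more than three points of $C$.
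\end{itemize}

In \S\ref{s:pure} we recall the facts about weights that we need. In \S\ref{s:harer}--\ref{s:taut} we derive from Harer stability two known results, due to Pikaart and Looijenga; a reader willing to quote these can skip most of both sections. The space $\U$ is defined in \S\ref{s:models}. In \S\ref{s:vanish} the first two properties give the key step.

\begin{theorem}\label{th:vanish}
Let $k>0$, and let $g$ be sufficiently large relative to $k$. Then the pullback $H^k(\M_g;\Q)\to H^k(\U;\Q)$ is zero.
\end{theorem}

In \S\ref{s:proof} we deduce Theorem~\ref{th:main} from Theorem~\ref{th:vanish} and the third property, by induction on the degree.

The proofs in \cite{MW, GMTW, GRW, EGM, Hat, Sa} use cobordism categories, scanning or singularity theory. Those of Bianchi \cite{Bi} and Das--Petersen \cite{DP} deloop spaces of branched covers. The closest proof to ours, and the simplest earlier one we know, is that of Aumonier \cite{Au}. He shows that stable classes vanish on a space of simply branched pencils, writes them as Gysin images from the discriminant by the theorems of Pikaart and Deligne, and concludes by induction. His vanishing theorem rests on the group completion theorem, on the rational homology of group completed Hurwitz spaces \cite{RW2}, and on a comparison of pencils with covers of a disc. With plane curves in place of pencils, all of this is replaced by the contractibility of an affine space: vanishing now follows from purity, which the induction needs anyway. The price is five degeneracy loci instead of three, and we treat them together. Since $\V$ is a vector bundle rather than a Grassmann bundle, the Grothendieck--Riemann--Roch formula also drops out. Apart from standard facts on moduli of curves, we quote only Harer stability, the Miller--Morita theorem and Deligne's theory of weights.

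\subsection*{Acknowledgement}
The inductive scheme of \S\ref{s:proof} and the Euler class computation in Lemma~\ref{l:push} follow \cite{Au}. The divisors of curves with a cusp, a tacnode or a triple point are those studied on Severi varieties by Diaz and Harris \cite{DH}. Our proof of Pikaart's theorem is the Atiyah--Bott argument \cite{AB} of his paper \cite{Pi}, organized around one distinguished component as in Teleman's work \cite{Te}. The new ingredient is Theorem~\ref{th:vanish} and its proof.

\section{Pure classes}\label{s:pure}

All cohomology has rational coefficients. By an \emph{orbifold} we mean a smooth separated Deligne--Mumford stack over $\C$ with quasi-projective coarse space. The cohomology of an orbifold $X$ is that of its coarse space. It satisfies Poincar\'e duality, so a proper morphism $\rho$ of orbifolds has a Gysin homomorphism $\rho_*$. The group $H^k(X)$ carries a mixed Hodge structure with weights $\ge k$, and the classes in $W_kH^k(X)$ are called \emph{pure}.

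\begin{theorem}[Deligne \cite{De2, De3}]\label{th:deligne}
Let $X$ be a connected orbifold.
\begin{enumerate}
\item[(a)] If $X$ is compact, then all its classes are pure. Pullbacks along morphisms preserve pure classes. If a pullback $f^*$ is injective on $H^k(X)$ and $f^*x$ is pure, then $x\in H^k(X)$ is pure.
\item[(b)] A pure class on a Zariski open subset of $X$ extends to $X$.
\item[(c)] Let $\rho_i\co Z_i\to X$ be finitely many proper morphisms of orbifolds with $\dim Z_i=\dim X-1$. A pure class in $H^k(X)$ that vanishes on the complement of their images has the form $\sum\rho_{i*}z_i$ with $z_i\in H^{k-2}(Z_i)$.
\end{enumerate}
\end{theorem}

Part (a) is the functoriality and strictness of weights. For smooth varieties, (b) is \cite[3.2.17]{De2}, and (c) follows from \cite[8.2.8]{De3} by compactifying. For orbifolds one uses the exact sequence of mixed Hodge structures
\[
H^{BM}_{2m-k}(Z)(-m)\to H^k(X)\to H^k(X\setminus Z)\to H^{BM}_{2m-k-1}(Z)(-m)
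\]
of the coarse spaces, where $m=\dim X$ and $Z$ is closed. The last term has weights $>k$, which gives (b). A proper surjection is surjective on the lowest weight part of Borel--Moore homology (compactify and apply \cite[8.2.5]{De3}), which gives (c).

\section{Consequences of Harer stability}\label{s:harer}

Let $\Gamma_{g,n}$ be the mapping class group, relative to the boundary, of a surface $F_{g,n}$ of genus $g\ge2$ with $n$ boundary circles, and put $\Gamma_g=\Gamma_{g,0}$. Let $\M_{g,n}$ be the moduli stack of smooth curves with $n$ distinct ordered points. Let $\Mv_{g,n}$ parametrize in addition a nonzero tangent vector at each point. By Teichm\"uller theory $\Mv_{g,n}\simeq B\Gamma_{g,n}$, and the forgetful map $\Mv_{g,n}\to\M_g$ corresponds to capping the boundary with discs.

\begin{theorem}[Harer \cite{Har}]\label{th:harer}
If $3k\le 2g-2$, then every orientation preserving embedding $F_{g,n}\subset F_{g'}$ induces an isomorphism $H^k(\Gamma_{g'})\to H^k(\Gamma_{g,n})$.
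\end{theorem}

The range is due to Boldsen and Randal-Williams. The form above follows from \cite[Theorems 1.1 and 1.2]{Wa} by building the complement of $F_{g,n}$ from pairs of pants and discs. It is essential for us that the range does not depend on $n$. From now on, $k\ll g$ means that $g$ exceeds a bound depending on $k$ alone.

Let $\psi_a$ be the first Chern class of the cotangent line at the $a$-th marked point.

\begin{lemma}[Looijenga \cite{Lo}]\label{l:psi}
For $k\ll g$ and all $n$, the homomorphism $H^*(\M_g)[\psi_1,\dots,\psi_n]\to H^*(\M_{g,n})$ is an isomorphism in degrees $\le k$.
\end{lemma}

\begin{proof}
The cotangent lines define a map $\M_{g,n}\to(\C\PP^\infty)^n$ with homotopy fiber $\Mv_{g,n}$. By Theorem~\ref{th:harer}, the classes pulled back from $\M_g$ restrict isomorphically to the cohomology of the fiber in degrees $\le k$. Apply the Leray--Hirsch theorem in this range.
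\end{proof}

We will use two gluing morphisms,
\[
\xi\co\Mv_{g,2\delta}\longrightarrow\Mb_{g+\delta}
\qquad\text{and}\qquad
\zeta\co\Mv_{g,1}\longrightarrow\Mb_{3g}.
\]
The first identifies the marked points $p_{2i-1}$ and $p_{2i}$ for $i=1,\dots,\delta$. The second attaches a fixed smooth pointed curve of genus $2g$ at the marked point.

\begin{lemma}\label{l:open}
Let $\gamma\co\Mv_{g,n}\to\Mb_{g'}$ be $\xi$ or $\zeta$. There is a homotopy $\gamma_t$ with $\gamma_0=\gamma$ such that $\gamma_t$ takes values in $\M_{g'}$ for $t>0$, and $\gamma_1^*\co H^k(\M_{g'})\to H^k(\Mv_{g,n})$ is an isomorphism for $k\ll g$.
\end{lemma}

\begin{proof}
A point with a tangent direction determines a uniformization of the curve by the unit disc, and hence a local coordinate. Rescale these coordinates by a positive continuous function on $\Mv_{g,n}$ so that the coordinate discs of radius $1$ are embedded and disjoint. For $\zeta$, also fix a coordinate disc on the attached curve. Define $\gamma_t$ by replacing the neighborhood $\{zw=0,\ |z|,|w|\le1\}$ of each node with $\{zw=t/2,\ |z|,|w|\le 1\}$. The surface bundle given by $\gamma_1$ is the union of the universal $F_{g,n}$-bundle and a trivial bundle. So $\gamma_1$ is induced by an embedding $F_{g,n}\subset F_{g'}$, and Theorem~\ref{th:harer} applies.
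\end{proof}

\begin{proposition}[Pikaart \cite{Pi}]\label{p:pure}
For $k\ll g$, every class in $H^k(\M_g)$ is pure.
\end{proposition}

\begin{proof}
Let $\T\subset\Mb_{3g}$ consist of the curves with an irreducible component of geometric genus $\ge 2g$. This component is unique, and we call it \emph{main}. Suppose that its normalization has genus $h$ and contains $n$ preimages of nodes, and put $\nu=3h+n$. Smoothing a node off the main component changes neither $h$ nor $n$. Smoothing a node on it does not decrease $h$, and increases $\nu$. Indeed, $\nu$ grows by $1$ if both branches lie on the main component, and by $3h'+n'-2\ge1$ if the other branch lies on a component of type $(h',n')$. Hence $\T$ and its subsets $\T_m=\{\nu\ge m\}$ are open, and $\T_{9g}=\M_{3g}$. Moreover, $\T_m\setminus\T_{m+1}$ is locally cut out by the smoothing parameters of the nodes on the main component.

Let $S$ be a connected component of $\T_m\setminus\T_{m+1}$ with $m<9g$. It is smooth and closed in $\T_m$, say of codimension $c$. Gluing gives a finite unramified covering $\M_{h,n}\times K\to S$, where $K$ is a product of moduli spaces of stable pointed curves that parametrizes the rest of the curve. On this covering, the normal bundle of $S$ is the sum, over the nodes on the main component, of the tensor products of the two tangent lines (see \cite{ACG}). So its Euler class is a product of factors $-(\psi_a+\psi')$, where $\psi'$ is either some $\psi_b$ with $b\ne a$ or a class from $K$. By Lemma~\ref{l:psi}, the cohomology of the covering agrees in degrees $\le k+1$ with
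\[
\bigl(H^*(\M_h)\otimes H^*(K)\bigr)[\psi_1,\dots,\psi_n].
\]
In this ring $\psi_a+\psi'$ is monic in $\psi_a$, so it is not a zero divisor. Since $H^*(S)$ injects into the cohomology of the covering, multiplication by the Euler class is injective on $H^{k+1-2c}(S)$. This multiplication is the last map of the Gysin sequence
\[
H^k(\T_m)\to H^k(\T_m\setminus S)\to H^{k+1-2c}(S)\to H^{k+1}(\T_m)
\]
followed by restriction to $S$. So the last map is injective, and the first is surjective. Removing the components $S$ one at a time, we find that $H^k(\T)\to H^k(\M_{3g})$ is surjective.

The map $\zeta$ and its homotopy from Lemma~\ref{l:open} take values in $\T$. Therefore $\zeta^*\co H^k(\T)\to H^k(\Mv_{g,1})$ is surjective. But $\zeta\co\Mv_{g,1}\to\T$ factors through the compact orbifold $\Mb_{g,1}$, so all classes in $H^k(\Mv_{g,1})$ are pure. By Theorem~\ref{th:harer}, $H^k(\M_g)$ injects into this group, and Theorem~\ref{th:deligne}(a) completes the proof.
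\end{proof}

\begin{corollary}\label{c:glue}
For $k\ll g$ and all $\delta$, the map $\xi^*\co H^k(\Mb_{g+\delta})\to H^k(\Mv_{g,2\delta})$ is surjective.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:open}, it is the restriction $H^k(\Mb_{g+\delta})\to H^k(\M_{g+\delta})$ followed by an isomorphism. The restriction is surjective by Proposition~\ref{p:pure} and Theorem~\ref{th:deligne}(b).
\end{proof}

\section{Tautological classes}\label{s:taut}

Let $\Cu^n\to\M_g$ be the $n$-th fiber power of the universal curve, with $\Cu^0=\M_g$. It parametrizes curves with points $p_1,\dots,p_n$ that may coincide. Let $\Delta_{ab}\in H^2(\Cu^n)$ be the first Chern class of the line bundle with fibers $\mathcal{O}_C(p_b)|_{p_a}$. Thus $\Delta_{ab}$ is the class of the diagonal $\{p_a=p_b\}$ if $a\ne b$, and $\Delta_{aa}=-\psi_a$. A class on $\Cu^n$ is \emph{tautological} if it is a polynomial in the $\kappa_i$ and the $\Delta_{ab}$. On $\M_g$ this means a polynomial in the $\kappa_i$. Part (b) of the next lemma is contained in \cite[Theorem 2.3]{Lo}.

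\begin{lemma}\label{l:taut}
\textup{(a)} Integration along the fibers of $\Cu^n\to\M_g$ takes tautological classes to tautological classes.

\textup{(b)} Let $j\ll g$. If all classes of degree $\le j$ on $\M_g$ are tautological, then the same is true on $\Cu^n$.
\end{lemma}

\begin{proof}
(a) It suffices to integrate a monomial along the map $\Cu^n\to\Cu^{n-1}$ that forgets $p_n$. If the monomial is $\Delta_{an}y$ with $a<n$, the result is the restriction of $y$ to the diagonal $\{p_a=p_n\}\cong\Cu^{n-1}$, which is tautological. Otherwise the monomial is $\pm\psi_n^m y$ with $y$ pulled back from $\Cu^{n-1}$. The result is then $\pm\kappa_{m-1}y$, where $\kappa_0=2g-2$ and $\kappa_{-1}=0$.

(b) Stratify $\Cu^n$ according to which points coincide. Each stratum $S$ is isomorphic to some $\M_{g,m}$. By Lemma~\ref{l:psi}, each of its classes of degree $\le j$ is the restriction of a tautological class on $\Cu^n$. The closure $\overline S$ is a transverse intersection of diagonals, so $[\overline S]$ is tautological.

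Add the strata one at a time, in order of decreasing dimension. Suppose that all classes of degree $\le j$ on the open set $X$ built so far are restrictions of tautological classes, and let $S$ be the next stratum. By the Gysin sequence, a class of degree $\le j$ on $X\cup S$ differs from the restriction of a tautological class by the Gysin image of some $y|_S$ with $y$ tautological. This image is the restriction of $y\cdot[\overline S]$.
\end{proof}

\section{Plane models}\label{s:models}

Assume $g\ge4$. Let $\V\to\M_g$ be the vector bundle whose points are the pairs $(C,s)$ with
\[
s=(s_0,s_1,s_2)\in H^0(C,\omega_C^{2})\otimes\C^3.
\]
Let $D$ be an effective divisor on $C$, and let $\Lambda$ be a point or a line in $\PP^2$. We write $s(D)\subset\Lambda$ if the section $\lambda(s_0,s_1,s_2)$ vanishes on $D$ for every linear form $\lambda$ that vanishes on $\Lambda$.

Fix the point $P_0=[0:0:1]$ and the line $\ell_0=\{x_0=0\}$. Each row of the following table is a condition on $s$. It depends on $n$ points of $C$, not necessarily distinct, and on a parameter in a smooth projective variety $B$. The number $r$ counts the linear equations imposed on $s$.
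\[
\begin{array}{c|l|l|c|c}
 & \text{condition} & B & n+\dim B & r\\ \hline
(1) & s(p_1)\subset P & \{P=P_0\} & 1 & 2\\
(2) & s(p_1+p_2)\subset P & \{P\in\ell_0\} & 3 & 4\\
(3) & s(p_1+p_2+p_3)\subset P & \{P\in\PP^2\} & 5 & 6\\
(4) & s(2p_1)\subset P & \{P\in\PP^2\} & 3 & 4\\
(5) & s(p_1+p_2)\subset P,\ \ s(2p_1+2p_2)\subset\ell & \{\text{flags } P\in\ell\} & 5 & 6
\end{array}
\]
For each row put $Y=\Cu^n\times B$. Let $Z\subset\V\times_{\M_g}Y$ be the closed locus where the condition holds, and let $\rho\co Z\to\V$ be the projection. It is proper, because $Y$ is proper over $\M_g$.

\begin{definition}\label{d:U}
The space $\U\subset\V$ of \emph{general plane models} is the complement of the images of the five maps $\rho$.
\end{definition}

We identify $H^*(\V)$ with $H^*(\M_g)$ by pullback.

\begin{lemma}\label{l:push}
In each row, $Z$ is an orbifold of dimension $\dim\V-1$. If $k\ll g$ and all classes of degree $\le k-2$ on $\M_g$ are tautological, then $\rho_*z$ is tautological for every $z\in H^{k-2}(Z)$.
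\end{lemma}

\begin{proof}
For a sum $D$ of the points $p_a$, with repetitions allowed, let $J_D$ be the vector bundle on $\Cu^n$ with fibers $H^0(\omega_C^2|_D)$. If $\deg D\le4$, then $\deg\omega_C^2(-D)>2g-2$, so the evaluation $H^0(\omega_C^2)\to H^0(\omega_C^2|_D)$ is surjective.

Let $D$ be the divisor sent to $P$ in the given row, and regard $P$ and $\ell$ as subspaces of $\C^3$. Take a basis $\lambda_0,\lambda_1$ of the linear forms vanishing on $P$, with $\lambda_0$ vanishing on $\ell$ in row (5). The condition says that $\lambda_0(s)$ and $\lambda_1(s)$ vanish on $D$, and in row (5) that $\lambda_0(s)$ vanishes on $2D$. Hence $Z$ is a vector subbundle of $\V\times_{\M_g}Y\to Y$. The quotient bundle $Q$ is $J_D\otimes(\C^3/P)$ in rows (1)--(4). In row (5) it is an extension of $J_{2D}\otimes(\C^3/\ell)$ by $J_D\otimes(\ell/P)$. In every row its rank is $r=n+\dim B+1$, which proves the first assertion.

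The kernel of $J_{D+p_a}\to J_D$ is the line bundle with fibers $\omega_C^2(-D)|_{p_a}$. Its first Chern class is a linear combination of the $\Delta_{ab}$. So the Chern classes of all $J_D$ are tautological, and the Euler class $e(Q)$ lies in $R\otimes H^*(B)$, where $R\subset H^*(\Cu^n)$ is the ring of tautological classes.

Since $Z$ is a vector bundle over $Y$, the class $z$ is the pullback of a class $y\in H^{k-2}(Y)$. By Lemma~\ref{l:taut}(b) and the K\"unneth formula, $y$ also lies in $R\otimes H^*(B)$. Finally, $Z$ is the transverse zero locus of the canonical section of $Q$ over $\V\times_{\M_g}Y$. Therefore
\[
\rho_*z=\int_{Y/\M_g}y\cdot e(Q).
\]
Integrating first over $B$ and then using Lemma~\ref{l:taut}(a), we obtain a tautological class.
\end{proof}

\section{The vanishing theorem}\label{s:vanish}

Put $d=4g-4$, $G=(d-1)(d-2)/2$ and $\delta=G-g$. Let $(C,s)\in\U$. Since condition (1) never holds, $s$ has no base points, and it defines a map $f\co C\to\PP^2$ that misses $P_0$. The failure of (4) means that $f$ is an immersion. By the failure of (3), no three distinct points have the same image. By the failure of (5), any two branches through one point are transverse. Thus $f$ is the normalization of a nodal curve $f(C)$ of degree $d$, which has exactly $\delta$ nodes by the genus formula. By the failure of (2), none of the nodes lies on $\ell_0$.

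\begin{proof}[Proof of Theorem~\ref{th:vanish}]
Let $\U'$ parametrize the points $(C,s)$ of $\U$ together with
\begin{itemize}
\item an ordering $p_1,\dots,p_{2\delta}$ of the preimages of the nodes such that $f(p_{2i-1})=f(p_{2i})$, and
\item tangent vectors $v_a$ at $p_a$ such that $s_0(v_a\otimes v_a)=1$.
\end{itemize}
By transversality the points $p_a$ vary holomorphically with $(C,s)$, and their number is constant. The quadratic differential $s_0$ is nonzero at $p_a$, so there are two choices of each $v_a$. Hence $\U'\to\U$ is a finite unramified covering, and $H^*(\U)\to H^*(\U')$ is injective.

Let $A$ be the affine space of ternary forms $\Phi$ of degree $d$ with $\Phi(0,0,1)=1$. Let $\N\subset A$ be the Zariski open subset of forms that define a nodal curve, with any number of nodes. Such a curve is stable of genus $G$, since its dualizing sheaf $\mathcal{O}(d-3)$ is ample. This gives a morphism $\N\to\Mb_G$. Over $\U'$, the map $f$ embeds the family of curves $C/(p_{2i-1}\sim p_{2i})$ as a family of plane curves of degree $d$ that miss $P_0$. Their equations define the left arrow of a commutative diagram
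\[
\begin{CD}
\U' @>>> \Mv_{g,2\delta} @>>> \M_g\\
@VVV @VV{\xi}V\\
\N @>>> \Mb_G.
\end{CD}
\]

Let $x\in H^k(\M_g)$. By Corollary~\ref{c:glue}, its pullback to $\Mv_{g,2\delta}$ equals $\xi^*\bar x$ for some $\bar x\in H^k(\Mb_G)$. The pullback of $\bar x$ to $\N$ is pure, so it extends to $A$ by Theorem~\ref{th:deligne}(b). As $A$ is contractible and $k>0$, this pullback is zero. Consequently $x$ vanishes on $\U'$, and therefore on $\U$.
\end{proof}

\section{Proof of the Mumford conjecture}\label{s:proof}

Recall the Miller--Morita theorem \cite{Mi, Mo}. It states that the classes $\kappa_i$ of $\Gamma_g$ and $\Gamma_{g'}$ have the same pullback to $\Gamma_{g,1}$ for $g\le g'$, and that $\Q[\kappa_1,\kappa_2,\dots]\to H^*(\M_g)$ is injective in degrees $\ll g$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a degree $k_0$. If $3k_0\le 2g-2$ and $g\le g'$, then the maps
\[
H^{k_0}(\Gamma_g)\longrightarrow H^{k_0}(\Gamma_{g,1})\longleftarrow H^{k_0}(\Gamma_{g'})
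\]
are isomorphisms that respect polynomials in the $\kappa_i$. So we may assume that $g$ is as large as we wish. Injectivity is then the Miller--Morita theorem.

For surjectivity we show, by induction on $k\le k_0$, that every class $x\in H^k(\M_g)$ is tautological. This is clear for $k=0$. Let $k>0$. The pullback of $x$ to $\V$ is pure by Proposition~\ref{p:pure}, and it vanishes on $\U$ by Theorem~\ref{th:vanish}. By Theorem~\ref{th:deligne}(c), it is a sum of five classes $\rho_*z$ with $z\in H^{k-2}(Z)$, one for each row of the table. Each of them is tautological by Lemma~\ref{l:push} and the induction hypothesis. Hence $x$ is a polynomial in the $\kappa_i$.

It remains to recall why the two forms of the theorem are equivalent. The rational cohomology of a component of $\Omega^\infty\MTSO(2)$ is the free graded commutative algebra on $H^{>0}(\MTSO(2))$. By the Thom isomorphism, this vector space has a basis with one element in each degree $2i>0$, and by the construction of $\alpha$ that element pulls back to $\pm\kappa_i$ (see \cite{MW}). Thus, up to the signs of the generators, $\alpha^*$ is the homomorphism just considered.
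\end{proof}

\end{document}
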